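\documentclass[reqno]{amsart}
\usepackage{fullpage,mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frosp}{\mathfrak{osp}}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
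\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Kernels of screening operators for $N=1$ SUSY affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwane embedded the $N=1$ SUSY affine vertex algebra of a basic classical Lie superalgebra into a free field algebra, and asked whether the image is the joint kernel of the screening operators at generic level. We prove that it is, for every Borel subalgebra, under an explicit condition which holds at all irrational levels and at certain rational ones.

The condition is also necessary for simple Lie algebras, and for $\frsl_{m|n}$ and $\frosp_{2|2n}$ with a distinguished Borel subalgebra. For a simple Lie algebra, it follows that the screening operators cut out the SUSY affine vertex algebra if and only if the latter is simple. For $\frsl_{2|1}$, the answer depends on the Borel subalgebra.
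\end{abstract}

\maketitle

\section{Introduction}

A free field realization is most useful when its image can be recognized. For the Wakimoto realization \cite{Wak86,FF90} attached to a simple Lie algebra, Feigin and Frenkel proved that the image is the joint kernel of the screening operators at generic level \cite{FF99}; see also \cite{Fre05,Gen20}. This is closely related to the comparison of Wakimoto modules with dual Verma modules, which is available at irrational levels and, for sufficiently dominant weights, at negative levels \cite{Gai18,Liu18}. Positive rational levels are well understood for $\frsl_2$ \cite{BF90,ACGY21,CNS23}, and the superalgebra $\mathfrak{gl}_{1|1}$ is treated in \cite{CGN21}. We know of no earlier determination of the exceptional levels in higher rank, even without supersymmetry.

Let $\frg$ be a basic classical Lie superalgebra, $\kappa$ a nondegenerate invariant supersymmetric form, and $\Sigma$ any base of the root system. As in \cite{Iwa26}, the simple roots are taken to form a basis of $\frh^*$, which leaves out $\mathfrak{psl}_{n|n}$. Iwane \cite{Iwa26} constructed an embedding of the SUSY affine vertex algebra into the product of a $\beta\gamma$--$bc$ system and a boson--fermion system, together with screening operators $S_\alpha$ such that
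\[
 V\coloneqq V^\kappa_{N=1}(\frg)\ \subset\ K\coloneqq\bigcap_{\alpha\in\Sigma}\ker S_\alpha\ \subset\ W_0\coloneqq M_{\Delta^+}\otimes\Pi^\kappa .
\]
The equality $V=K$ at generic level is posed there as an open problem. We solve this problem, and we study the equality at every level.

For each $\alpha\in\Sigma$, the embedding factors through a subalgebra $P_\alpha\subset\ker S_\alpha$. It is the product of a smaller $\beta\gamma$--$bc$ system and the SUSY affine vertex algebra of the rank-one Levi subalgebra of $\alpha$. Call a simple root of the even part $\frg_{\bar0}$ \emph{hidden} if it is not proportional to an element of $\Sigma$. There are no hidden roots if $\frg$ is a Lie algebra or $\frosp_{1|2n}$, or if $\frg$ is $\frsl_{m|n}$ or $\frosp_{2|2n}$ and $\Sigma$ is distinguished.

\begin{mainthm}[\S\ref{s:symbols}]\label{thmA}
If there is no hidden root, then $V=\bigcap_{\alpha\in\Sigma}P_\alpha$ for every nondegenerate $\kappa$.
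\end{mainthm}

Intersections of rank-one subalgebras are a familiar tool for $W$-algebras and for the centers of affine vertex algebras \cite{Fre05,DL26}. We prove Theorem~\ref{thmA} by descending symbols along the Grothendieck--Springer map of $\frg_{\bar0}$.

Let $(\ ,\ )$ be the form on $\frh^*$ dual to $\kappa$. Call a root $\beta$ \emph{resonant} if $(\beta,\beta)\in\bbQ_{>0}$. We say that $\kappa$ is \emph{good} for $\Sigma$ if
\begin{itemize}
\item[(G1)] for every resonant $\alpha\in\Sigma$, the number $(\alpha,\alpha)$ is an integer of the same parity as $\alpha$;
\item[(G2)] no hidden root is resonant.
\end{itemize}

\begin{mainthm}[\S\ref{s:odd}]\label{thmB}
For every $\frg$ and every $\Sigma$, if $\kappa$ is good for $\Sigma$, then
\[
 V^\kappa_{N=1}(\frg)=\bigcap_{\alpha\in\Sigma}\ker S_\alpha .
\]
\end{mainthm}

Thus, if $\kappa=k\kappa_0$ and the form dual to $\kappa_0$ is rational on the roots, equality holds for all $k\notin\bbQ$. For $D(2,1;a)$, it holds for all $k$ outside three cosets of $\bbQ_{>0}$ in $\bbC^\times$. We reach the hidden roots by carrying the kernel through odd reflections. Reflections in fermionic screening operators appear, for $W$-algebras with generic parameters, in \cite{LS16}.

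The third result shows that the condition is sharp.

\begin{mainthm}[\S\ref{s:failure}]\label{thmC}
Suppose that one of the following holds:
\begin{enumerate}
\item $\frg$ is a simple Lie algebra;
\item $\frg$ is $\frsl_{m|n}$ $(m\ne n)$ or $\frosp_{2|2n}$, and $\Sigma$ is distinguished;
\item $\frg$ is $\frosp_{1|2}$ or $\frsl_{2|1}$, and $\Sigma$ is arbitrary.
\end{enumerate}
Then $V=K$ if and only if $\kappa$ is good for $\Sigma$.
\end{mainthm}

In case (1), let $\kappa=k\kappa_0$ with $k\neq0$, where long roots have square length $2$ for $\kappa_0$, and let $r^\vee$ be the lacing number. The theorem reads
\[
 V\neq K\iff r^\vee k\in\bbQ_{>0}\setminus\{1,\tfrac12,\tfrac13,\dots\}.
\]
By Gorelik and Kac \cite[Theorem~0.2.1]{GK07}, these are exactly the nonzero $k$ for which $V^{k-h^\vee}(\frg)$ is not simple. Since $V$ is the product of this algebra and free fermions, $V=K$ if and only if $V$ is simple. For $\frsl_{2|1}$ with even root $\theta$ and $(\theta,\theta)\in2\bbZ_{>0}$, equality holds for a distinguished base and fails for the base with two odd roots.

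We expect goodness to be necessary for all $\frg$ and $\Sigma$, but we prove this only in the cases listed in Theorem~\ref{thmC}. Another open problem is to find generators of $K$ when $K\ne V$.

\subsection*{Organization.}
Section~2 collects what we need about Wakimoto modules. Theorem~\ref{thmA} is proved in Section~3, and the rank-one kernels are computed in Section~4. Section~5 treats odd reflections and proves Theorem~\ref{thmB}. Section~6 develops multiple screening operators, which are used in Section~7 to prove Theorem~\ref{thmC}.

\subsection*{Global notation and terminology}
\begin{itemize}
\item $\Delta$ is the root system, $Q=\bbZ\Sigma$, $Q_+=\bbZ_{\ge0}\Sigma$, and $\rho$ is the Weyl vector. The Weyl group of $\frg_{\bar0}$ is $\mathcal W$, and $w\cdot\lambda=w(\lambda+\rho)-\rho$.
\item $|\alpha|\in\{0,1\}$ is the parity of a root, $c_\alpha=(\alpha,\alpha)/2$, and $\pair\lambda\alpha=(\lambda,\alpha)/c_\alpha$ if $c_\alpha\ne0$. For $\alpha\in\Sigma$ we have $(\rho,\alpha)=c_\alpha$.
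\item $h_\lambda=(\lambda,\lambda+2\rho)/2$, and $\Lambda=\{\nu\in\frh^*\mid(\nu,Q)\subset\bbZ\}$.
\item \emph{Weight} means $\frh$-weight. \emph{Degree} means conformal degree, normalized so that $\ket\lambda$ has degree $0$. The degree $n$ part of a module $N$ is $N[n]$. Characters record weights by $e^\mu$ and degrees by $q^n$.
\item Homomorphisms of modules may be odd and may shift the degree.
\end{itemize}

\section{Preliminaries: Wakimoto modules}

This section recalls the constructions of \cite{Iwa26} and derives two constraints on subquotients of Wakimoto modules.

\subsection{Free field realizations}
For $\alpha\in\Sigma$, put $\frl_\alpha=\frh\oplus\bigoplus_{\beta\in\Delta\cap\bbZ\alpha}\frg_\beta$ and $\frp_\alpha=\frl_\alpha+\frb_-$. Let $\frp$ be one of $\frb_-$, $\frp_\alpha$, $\frg$. Write $\frl$ for its Levi subalgebra, $\fru\subset\frn_+$ for the sum of the root spaces outside $\frp$, and $U_\frp=\exp\fru$. We set
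\[
 R_\frp=M_\fru\otimes V^\kappa_{N=1}(\frl),
\]
where $M_\fru$ is the $\beta\gamma$--$bc$ system of $U_\frp$. Thus $R_\frp$ is $W_0$, $P_\alpha$, $V$, respectively. As an ordinary vertex superalgebra, it is freely generated by $a^{*,\beta}$ in degree $0$, by $\ol a^{*,\beta},\ol a_\beta,\ol u_j$ in degree $1/2$, and by $a_\beta,u_j$ in degree $1$. Here $\beta$ runs over the roots of $\fru$, and $\{u_j\}$ is a basis of $\frl$.

The Wakimoto modules of $\frg$ are $W_\lambda=M_{\Delta^+}\otimes\Pi^\kappa_\lambda$, and those of $\frl_\alpha$ are written $W^\alpha_\lambda$. The $\frg$-module $W_\lambda[0]=\Fun(N_+)$ is the dual Verma module. Let $e^L_\alpha$ be the vector field on $N_+$ given by the left action of $e_\alpha$.

\begin{fct}[{\cite[\S\S5--7]{Iwa26}}]\label{fct:Iwa}
\leavevmode
\begin{enumerate}
\item There is a homomorphism $w^\frp\colon V\to R_\frp$ of SUSY vertex algebras preserving degrees and weights. If the right action of $x\in\frg$ is given by $\sum x^\beta(y)\partial_\beta+\sum x^j(y)u_j$ over $U_\frp$, then, for some polynomials $A_{x,\beta}$,
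\[
 w^\frp(\ol x)=\sum\pm x^\beta(a^*)\ol a_\beta+\sum\pm x^j(a^*)\ol u_j+\sum A_{x,\beta}(a^*)\ol a^{*,\beta}.
\]
\item For $\frp=\frp_\alpha$, the coordinates given by $N_+=\exp(\frn_+\cap\frl_\alpha)U_\frp$ identify $W_\lambda$ with $M_\fru\otimes W^\alpha_\lambda$, and $V$ acts through $w^\frp$.
\item The screening supercurrent $\ol e^L_\alpha(Z)e^{-\alpha}(Z)$ acts on the factor $W^\alpha_\lambda$. If $(\lambda,\alpha)\in\bbZ$, its superresidue is a homomorphism $S_\alpha\colon W^\alpha_\lambda\to W^\alpha_{\lambda-\alpha}$, and hence gives a homomorphism $W_\lambda\to W_{\lambda-\alpha}$.
\end{enumerate}
\end{fct}

\begin{rmk}\label{rmk:unique}
For $e\in\fru$, the vector $w^\frp(\ol e)$ involves only the terms with $\ol a_\beta$, and the vector fields of $\fru$ form a frame on $U_\frp$. So the relations $w^\frp(\ol e)_{(0)}w^\frp(\ol x)=\pm\kappa(e,x)$ determine the $A_{x,\beta}$. Hence $w^\frp$ is independent of the choice of a Borel subalgebra of $\frl$.
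\end{rmk}

We identify all $W_\lambda$ as vector spaces. In components, $S_\alpha=\Res_zS_\alpha(z)$, where on $W_\lambda$
\begin{equation}\label{eq:current}
 S_\alpha(z)=\xi_\alpha(z)\Gamma_{-\alpha}(z),\qquad
 \xi_\alpha=e^L_\alpha\pm\ol e^L_\alpha\ol\alpha,\qquad
 \Gamma_{-\alpha}(z)=z^{-(\lambda,\alpha)}E^-_\alpha(z)E^+_\alpha(z).
\end{equation}
Here $\Gamma_{-\alpha}$ is the usual vertex operator of the bosons in $\Pi^\kappa$, with creation part $E_\alpha^-$ and annihilation part $E_\alpha^+$. The field $\xi_\alpha$ commutes with these bosons. The operator $S_\alpha$ has degree $(\lambda,\alpha)$. When this is zero, it acts on $W_\lambda[0]$ as $e^L_\alpha$, up to a sign that we ignore.

If $\alpha$ is even, the OPE computed in \cite[\S7]{Iwa26} says that
\begin{equation}\label{eq:fS}
 [f_{\alpha,n},S_\alpha(z)]=\mathrm{const}\cdot\partial_z\bigl(z^n\Gamma_{-\alpha}(z)\bigr),
\end{equation}
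and that the modes of $e_\alpha,\ol e_\alpha,\ol f_\alpha,\frh,\ol\frh$ commute with $S_\alpha(z)$ on $W^\alpha_\lambda$.

\subsection{Singular vectors}
Everything in this subsection applies equally to $\frl_\alpha$ and $W^\alpha_\lambda$, with $Q_+$ replaced by $\bbZ_{\ge0}\alpha$.

A \emph{singular vector} is a nonzero homogeneous weight vector killed by $\frn_+$ and by all positive modes. Every nonzero graded subquotient of $W_\lambda$ has one in its lowest degree. For a $\frg$-module $E$, let $\Ind E$ be the $\widehat\frg^\kappa_{N=1}$-module induced from $E$, with the positive modes acting on $E$ by zero. The functor $\Ind$ is exact, and $\Ind\bbC=V$. The Verma module $\mathbb M_\lambda$ is induced from the Verma module of $\frg$. The modules $\mathbb M_\lambda$, $\Ind W_\lambda[0]$ and $W_\lambda$ have the same character, and there is a natural map
\[
 \iota_\lambda\colon\Ind W_\lambda[0]\longrightarrow W_\lambda .
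\]

\begin{fct}[\cite{KT85}]\label{fct:KT}
We have $V\simeq V^{\kappa+\kappa_c}(\frg)\otimes F(\frg)$, where $\kappa_c$ is the critical level and $F(\frg)$ is the free fermion algebra generated by the $\ol x$. Accordingly, each graded module that is bounded below is $N=\ol N\otimes F(\frg)$, and $N\mapsto\ol N$ is an equivalence of categories. The conformal vector of $V$ gives an operator $L_0$ which acts on a singular vector of weight $\mu$ by $h_\mu$.
\end{fct}

\begin{lem}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item Singular vectors of $W_\lambda$ have weight in $\lambda+Q_+$.
\item In a nonzero graded quotient of $W_\lambda$, the weights in the lowest degree lie in $\lambda-Q_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Give the modes of $a^*,\ol a^*$ ghost number $1$, and those of $a,\ol a$ ghost number $-1$. For $\beta\in\Delta^+$, a mode of $e_\beta$ or $\ol e_\beta$ is the corresponding mode of $a_\beta$ or $\ol a_\beta$ plus terms of nonnegative ghost number.

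The component of lowest ghost number of a singular vector is therefore killed by the annihilation modes of all $a_\beta,\ol a_\beta$. So it contains no $a^*,\ol a^*$, which proves (1). Modulo the images of the negative modes, a monomial containing $a_\beta$ or $\ol a_\beta$ is a sum of monomials of higher ghost number. The bigraded pieces are finite-dimensional, so iterating this removes all $a_\beta,\ol a_\beta$. This proves (2).
\end{proof}

We will use the family of forms $t\kappa$, $t\in\bbC^\times$. In monomial bases, all the maps above depend holomorphically on $t$. Call $t$ \emph{generic} if $x/t\notin\bbQ$ for every nonzero $x$ in the $\bbQ$-span of $(Q,Q)$. This excludes countably many values.

\begin{lem}\label{lem:L0}
\leavevmode
\begin{enumerate}
\item A singular vector of weight $\mu$ in a subquotient of $W_\lambda$ has degree $h_\mu-h_\lambda$.
\item If $h_{\lambda-\gamma}-h_\lambda\notin\bbQ_{>0}$ for all $\gamma\in Q_+$, then $\iota_\lambda$ is an isomorphism.
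\item Let $t$ be generic and $\lambda\in Q$. At level $t\kappa$, a homogeneous homomorphism defined on a graded submodule of $W_\lambda$ is zero if it vanishes in degree $0$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\mathbb M_\lambda$ we have $L_0=\deg+h_\lambda$. For very general $\lambda$, this shows that $\mathbb M_\lambda$ is simple, and so $\mathbb M_\lambda\simeq W_\lambda$. By continuity, $L_0=\deg+h_\lambda$ on every $W_\lambda$, which gives (1).

Part (1) and Lemma~\ref{lem:weights}(2) show that the cokernel of $\iota_\lambda$ is zero in the situation of (2). The characters agree, so (2) follows. In (3), part (1) shows that every nonzero subquotient is nonzero in degree $0$. Apply this to the image of the homomorphism.
\end{proof}

\section{Intersection of the rank-one subalgebras}\label{s:symbols}

We attach to each vector of $W_0$ a symbol whose coefficients are functions on an ordinary variety. We then give a criterion for these functions to be polynomials on $\frg_{\bar0}$.

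\subsection{Symbols}
Assign \emph{order} $0$, $1$, $3$ to the generators of $R_\frp$ of degree $0$, $1/2$, $1$, respectively, and to all their derivatives. Filter $R_\frp$ by total order. The singular terms of every OPE of generators have smaller order, so $\gr R_\frp$ is the free supercommutative differential algebra on the generators. Any vector of degree $0$, $1/2$, $1$ has order at most $0$, $1$, $3$. Hence all degree-preserving homomorphisms between these algebras, including changes of coordinates, respect the filtrations.

Use $\kappa$ to identify $X_\frp\coloneqq T^*U_\frp\times\frl^*$ with $U_\frp\times\frp$. The moment map of the right action becomes
\[
 \mu_\frp\colon X_\frp\longrightarrow\frg,\qquad(n,\eta)\longmapsto\Ad(n)^{-1}\eta .
\]
It is \'etale exactly where $\ad\eta$ is invertible on $\frg/\frp$. Let $X_\frp^\circ$ be this affine open set, and let $Y_\frp$ be its underlying reduced variety. We write $Y=Y_{\frb_-}$ and $Y_\alpha=Y_{\frp_\alpha}$. There are natural dominant \'etale maps $Y\to Y_\alpha\to\frg_{\bar0}$, so that
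\[
 \Fun(\frg_{\bar0})\subset\Fun(Y_\alpha)\subset\Fun(Y).
\]

On $\frh$, the ordinary determinant of $\ad\eta$ on $\frg/\frp$ is, up to sign, the product of the positive roots outside $\frl$. Therefore $Y$ depends only on $\Delta^+_{\bar0}$, and $Y_\alpha$ depends only on $\Delta^+_{\bar0}$ and the line $\bbC\alpha$. This defines $Y_\beta$ for every simple root $\beta$ of $\frg_{\bar0}$. Indeed, the chambers of $\Delta$ inside the chamber of $\Delta^+_{\bar0}$ are connected by odd reflections, and one of them has a wall on $\ker\beta$. So $\beta$ is proportional to a simple root after a sequence of odd reflections.

\begin{lem}\label{lem:symbols}
There are a supercommutative algebra $B$, depending only on $\frg$, and embeddings
\[
 \gr R_\frp\hookrightarrow\Fun(Y_\frp)\otimes B,
\]
bijective for $\frp=\frg$, under which the maps $\gr V\to\gr P_\alpha\to\gr W_0$ are induced by the inclusions above. In particular, these maps and the maps $V\to P_\alpha\to W_0$ are injective.
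\end{lem}

\begin{proof}
The generators of degrees $0$ and $1$ are coordinates on $X_\frp$. Applying the odd translation operator to the formula in Fact~\ref{fct:Iwa}(1), we see that the part of order $3$ of $w^\frp(x)$ is $\mu_\frp^*(x)$. Likewise, $P_\alpha\to W_0$ induces the natural map $X_{\frb_-}\to X_{\frp_\alpha}$ over $\frg$.

The space $R_\frp[1/2]$ is free over $R_\frp[0]$, of the same rank as $\Pi\frg$. The product $u_{(0)}v$ is an $R_\frp[0]$-bilinear form on it. For $x$ in a basis of $\frg$, the vectors $w^\frp(\ol x)$ have an invertible constant Gram matrix, so they form a basis. Taking them as the generators of degree $1/2$, we obtain compatible isomorphisms
\[
 \gr R_\frp\simeq\Fun(\mathcal JX_\frp)\otimes\gr F(\frg),
\]
where $\mathcal J$ denotes the arc space.

Restriction to $\mathcal JX_\frp^\circ$ is injective, since $X_\frp$ is an affine superspace. As $\mu_\frp$ is \'etale on $X^\circ_\frp$, we have $\mathcal JX_\frp^\circ=X_\frp^\circ\times_\frg\mathcal J\frg$. An \'etale superscheme over $\frg=\frg_{\bar0}\times\frg_{\bar1}$ is determined functorially by its reduction, so $X_\frp^\circ=Y_\frp\times\frg_{\bar1}$. We may therefore take for $B$ the algebra freely generated over $\gr F(\frg)$ by the linear coordinates of $\frg_{\bar1}$ and the higher jet coordinates of $\frg$.
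\end{proof}

For $0\ne v\in W_0$, let $\sigma(v)\in\Fun(Y)\otimes B$ be its leading term. If $v\in P_\alpha$, then $\sigma(v)$ can be computed in $P_\alpha$, and it lies in $\Fun(Y_\alpha)\otimes B$.

\subsection{Descent}
Let $\Theta$ consist of the simple roots of $\frg_{\bar0}$ and the isotropic roots in $\Sigma$. Every root is $\mathcal W$-conjugate to a multiple of an element of $\Theta$. Indeed, a non-isotropic odd root is half of an even root. The isotropic roots form one $\mathcal W$-orbit up to sign, and every base contains one if any exist, as the lists in \cite{Kac77} show.

\begin{lem}\label{lem:descent}
We have $\bigcap_{\gamma\in\Theta}\Fun(Y_\gamma)=\Fun(\frg_{\bar0})$.
\end{lem}

\begin{proof}
The variety $Y$ is open in the Grothendieck--Springer variety of $\frg_{\bar0}$. So $\bbC(Y)$ is a Galois extension of $\bbC(\frg_{\bar0})$ with group $\mathcal W$. For a simple root $\beta$ of $\frg_{\bar0}$, the subfield $\bbC(Y_\beta)$ is the fixed field of $s_\beta$. An element $f$ of the intersection is thus a ratio $f_1/f_2$ of coprime polynomials on $\frg_{\bar0}$. Regularity descends along \'etale maps, so $f_2$ has no zero on the image of $Y$ or of any $Y_\gamma$ with $\gamma\in\Theta$.

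Let $D$ be the invariant polynomial on $\frg_{\bar0}$ which restricts to $\prod_{\beta\in\Delta}\beta$ on $\frh$. If $D(x)\ne0$, then $x=\Ad(g)^{-1}h$ with $h\in\frh$. Some Weyl translate $\dot wg$ lies in the big cell of the group, so $x$ is in the image of $Y$. Hence $f_2$ divides a power of $D$. The adjoint group of $\frg_{\bar0}$ is connected and has no nontrivial characters, so it fixes every irreducible factor of $D$. Therefore $f_2$ is invariant, and $f_2|_\frh$ is a $\mathcal W$-invariant product of roots, up to a scalar.

For $\gamma\in\Theta$, a general point $h\in\ker\gamma$ is the image of $(1,h)\in Y_\gamma$. So $\gamma$ does not divide $f_2|_\frh$. By $\mathcal W$-invariance, no root does. Thus $f_2|_\frh$ is constant, and so is $f_2$.
\end{proof}

\begin{prp}\label{prp:criterion}
Let $V\subset N\subset W_0$ be a subspace. Suppose that $\sigma(v)\in\Fun(Y_\gamma)\otimes B$ for all $0\ne v\in N$ and all $\gamma\in\Theta$. Then $N=V$.
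\end{prp}

\begin{proof}
Expand $\sigma(v)$ in a basis of $B$. By Lemma~\ref{lem:descent}, $\sigma(v)\in\gr V$. Subtract a vector of $V$ with the same symbol, and use induction on the order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Every element of $\Theta$ is proportional to an element of $\Sigma$. So Proposition~\ref{prp:criterion} applies to $N=\bigcap_\alpha P_\alpha$.
\end{proof}

\section{Screening operators in rank one}

Fix $\alpha\in\Sigma$ and put $c=c_\alpha$. We compute the determinant of $S_\alpha$ modulo $P_\alpha$. The method of splitting the Shapovalov determinant through a Fock module goes back to \cite{TK86,Fre92}.

\begin{fct}[\cite{KK79,Gor04}]\label{fct:KK}
For $\frsl_2$ or $\frosp_{1|2}$ with simple root $\alpha$, put $x=(\lambda+\rho,\alpha)$. On each bigraded piece of $\mathbb M_\lambda$, the Shapovalov determinant is, up to a unit of $\bbC[x,c^{\pm1}]$, a product of the factors
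\[
 \phi^\pm_{m,n}=\pm x+n-mc,\qquad m\in\bbZ_{>0},\quad 0\le n\in\tfrac{(m-1)|\alpha|}2+\bbZ,
\]
with $n>0$ for $\phi^-_{m,n}$. The exponents of $\phi^\pm_{m,n}$ have generating series $e^{\mp m\alpha}q^{mn}\ch\mathbb M_\lambda$.
\end{fct}

This is the usual formula transported by Fact~\ref{fct:KT}. Half-integral values of $n$ come from the even affine roots $\pm2\alpha+2n\delta$.

\begin{prp}\label{prp:rank one}
We have $\ker(S_\alpha|_{W_0})=P_\alpha$ if and only if $\alpha$ is not resonant or $(\alpha,\alpha)\in|\alpha|+2\bbZ$.
\end{prp}

\begin{proof}
By Fact~\ref{fct:Iwa}, we may work with $\frl_\alpha$. We write $W_\lambda$ for $W_\lambda^\alpha$ and $V$ for $V^\kappa_{N=1}(\frl_\alpha)$. Then
\begin{equation}\label{eq:square}
 S_\alpha\circ\iota_0=\iota_{-\alpha}\circ\Ind(e^L_\alpha).
\end{equation}
The kernel of $e_\alpha^L$ on $W_0[0]$ is $\bbC$. If $c\ne0$, then $e_\alpha^L$ is also surjective. We have $h_{-m\alpha}=m(m-1)c$. So if $\alpha$ is not resonant, $\iota_0$ and $\iota_{-\alpha}$ are isomorphisms by Lemma~\ref{lem:L0}(2), and $\ker S_\alpha=\Ind\bbC=V$.

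In the remaining case, we discard the center of $\frl_\alpha$ and regard $x$ and $c$ as variables. The Shapovalov map factors as
\[
 \mathbb M_\lambda\xrightarrow{\ A\ }W_\lambda\xrightarrow{\ A'\ }\mathbb M_\lambda^\vee .
\]
Take a point of the line $\phi^\pm_{m,n}=0$ with $c\notin\bbQ$. Since $h_{\lambda-j\alpha}-h_\lambda=j(jc-x)$, a singular vector in a subquotient of $W_\lambda$ either comes from $\ket\lambda$ or has weight $\lambda\mp m\alpha$. By Lemma~\ref{lem:weights}, $A'$ is injective at this point for the sign $+$, and $A$ is surjective for the sign $-$. Hence $\det A$ consists exactly of the factors $\phi^+_{m,n}$.

Now $A=\iota_\lambda\circ\Ind(A[0])$, and the second map accounts for the factors with $n=0$. So $\det\iota_\lambda$ consists of the factors $\phi^+_{m,n}$ with $n>0$. These specialize to $n-(m+1)c$ for $\lambda=-\alpha$, and to $n-(m-1)c$ for $\lambda=0$.

By Lemma~\ref{lem:symbols}, $V\to W_0$ is injective for every $c\ne0$. So the bigraded pieces of $W_0/V$ are free over $\bbC[c^{\pm1}]$. By \eqref{eq:square}, the map $W_0/V\to W_{-\alpha}$ induced by $S_\alpha$ has determinant $\det\iota_{-\alpha}/\det\iota_0$, up to a unit.

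Fix $c\in\bbQ_{>0}$, and let $p$ be the denominator of $c-|\alpha|/2$. Put $\chi_r=e^{-r\alpha}q^{r(r-1)c}\ch W_0$. The vanishing factors of $\det\iota_{-\alpha}$ have $p\mid m+1$, and each contributes $\chi_{m+1}$. Those of $\det\iota_0$ have $m\ge2$ and $p\mid m-1$, and each contributes $\chi_m$. The orders of vanishing of the quotient thus have generating series
\[
 \sum_{r\ge2,\ r\equiv0\ (p)}\chi_r-\sum_{r\ge2,\ r\equiv1\ (p)}\chi_r .
\]
This is zero if and only if $p=1$, that is, $(\alpha,\alpha)\in|\alpha|+2\bbZ$.
\end{proof}

Together with Theorem~\ref{thmA}, this proves Theorem~\ref{thmB} when there is no hidden root.

\section{Odd reflections}\label{s:odd}

To apply Proposition~\ref{prp:criterion} to a hidden root, we move the vectors of $K$ to a base in which that root becomes simple.

\subsection{Transport of the kernel}
Let $\alpha\in\Sigma$ be isotropic. The reflected base $\Sigma'$ consists of $-\alpha$ and the roots $\gamma'$ for $\gamma\in\Sigma\setminus\{\alpha\}$, where $\gamma'=\gamma+\alpha$ if $(\alpha,\gamma)\ne0$ and $\gamma'=\gamma$ otherwise. We mark the objects attached to $\Sigma'$ with a prime.

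The two bases share the parabolic subalgebra $\frp=\frp_\alpha$. By Remark~\ref{rmk:unique}, they also share the inclusion $V\subset P_\alpha$. Proposition~\ref{prp:rank one} gives
\[
 \ker S_\alpha=P_\alpha=\ker S'_{-\alpha}.
\]
So a vector $v\in W_0$ killed by $S_\alpha$ is also a vector of $W_0'$, and it has the same symbol in both.

\begin{lem}\label{lem:transport}
Suppose that $S_\alpha v=S_\gamma v=0$ and $(\alpha,\gamma)\notin\bbQ_{>0}$. Then $S'_{\gamma'}v=0$.
\end{lem}

\begin{proof}
Let $E$ be the simple $\frl_\alpha$-module of highest weight $-\gamma$ with respect to $\alpha$. Its highest weight with respect to $-\alpha$ is $-\gamma'$. So $E$ embeds in the degree $0$ parts of both rank-one Wakimoto modules, and we obtain homomorphisms
\[
 W_{-\gamma}\xleftarrow{\ j\ }M_\fru\otimes\Ind E\xrightarrow{\ j'\ }W'_{-\gamma'} .
\]
We have $h_{-\gamma-m\alpha}-h_{-\gamma}=m(\alpha,\gamma)$. By Lemma~\ref{lem:L0}(2) for $\frl_\alpha$, the map $j$ is injective at level $t\kappa$, both for $t=1$ and for generic $t$.

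In degree $0$, both $S_\gamma$ and $S'_{\gamma'}$ send $P_\alpha[0]=\Fun(U_\frp)$ into $\Fun(U_\frp)\otimes E$. If $(\alpha,\gamma)\ne0$, this space is the whole degree $0$ part. Otherwise it is the kernel of $e^L_{\pm\alpha}$, which supercommutes with $e^L_\gamma$. Both maps are nonzero.

The image of a nonzero $\frg$-map $\Fun(U_\frp)\to\Fun(U_\frp)\otimes E$ contains a nonzero $\fru$-invariant, and hence contains $1\otimes E$. Such a map is therefore nonzero in weight $-\gamma$, where both sides are one-dimensional. So it is unique up to a scalar. After rescaling $j'$ by a constant independent of $t$, we have $S'_{\gamma'}=j'j^{-1}S_\gamma$ on $P_\alpha[0]$.

For generic $t$, Lemma~\ref{lem:L0}(3) shows first that $S_\gamma P_\alpha$ lies in the image of $j$, and then that $S'_{\gamma'}=j'j^{-1}S_\gamma$ on all of $P_\alpha$. On each bigraded piece, $j$ has a left inverse which is holomorphic near $t=1$. So the identity holds at $t=1$, and the lemma follows.
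\end{proof}

\begin{lem}\label{lem:sl21}
Suppose that $S_\alpha v=S_\gamma v=0$, where $\gamma$ is even, $\pair\alpha\gamma=-1$, and $c_\gamma\notin\bbQ_{>0}\setminus\bbZ$. Then $S'_{\alpha+\gamma}v=0$. After a second odd reflection, in $\alpha+\gamma$, the root $\gamma$ is simple again and its screening operator kills $v$.
\end{lem}

\begin{proof}
The Levi subalgebra of $\{\alpha,\gamma\}$ is the orthogonal sum of $\frsl_{2|1}$ and its center. Write $N_+$ as the product of the unipotent subgroup of this Levi and the complementary normal subgroup. The vector fields $e^L_\alpha,e^L_\gamma$ act on the first factor. So $S_\alpha$ and $S_\gamma$ act on a tensor factor of $W_0$ as the screening operators of $\frsl_{2|1}$ with a distinguished base.

Theorem~\ref{thmB} is already proved in that case. It shows that the joint kernel of $S_\alpha,S_\gamma$ has the same character for $t=1$ as for generic $t$. Hence $v$ extends to a holomorphic family $v_t$ in this kernel, for $t$ near $1$.

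For generic $t$, Lemma~\ref{lem:transport} gives $S'_{\alpha+\gamma}v_t=0$. By continuity, this holds for all $t$ near $1$. So the whole family can be carried through the second reflection, which turns $-\alpha$ into $\gamma$. The same argument then gives the last claim.
\end{proof}

\begin{cor}\label{cor:transport}
If $S_\alpha v=S_\gamma v=0$, then $S'_{\gamma'}v=0$, except possibly when $\gamma'=\alpha+\gamma$ and $\gamma'$ is resonant.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:transport}, we may assume $(\alpha,\gamma)\in\bbQ_{>0}$. If $\gamma$ is isotropic, then $\alpha+\gamma$ is resonant. Otherwise $a=-\pair\alpha\gamma$ is a positive integer, which is even if $\gamma$ is odd, and $c_{\alpha+\gamma}=(1-1/a)(\alpha,\gamma)$. So $\alpha+\gamma$ is resonant unless $a=1$. If $a=1$, then $\gamma$ is even and $c_\gamma<0$, and Lemma~\ref{lem:sl21} applies.
\end{proof}

\subsection{The reverse inclusion}
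\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $0\ne v\in K$. By (G1) and Proposition~\ref{prp:rank one}, $v\in P_\alpha$ for all $\alpha\in\Sigma$. By Proposition~\ref{prp:criterion}, it remains to prove $\sigma(v)\in\Fun(Y_\beta)\otimes B$ for each hidden root $\beta$. By (G2), $\beta$ is not resonant. So, by Proposition~\ref{prp:rank one}, it suffices to carry $v$ to a base containing a multiple of $\beta$ whose screening operator kills $v$.

If no root is resonant, Corollary~\ref{cor:transport} carries all the conditions through any sequence of odd reflections, and we are done. Otherwise we use the classification of bases \cite{Kac77,Mus12}.

\emph{Types $\frsl$ and $\frosp$.} Of the two families of standard weights $\ve_i$ and $\delta_j$, write $x_1,\dots,x_a$ for the one of positive square length and $y_1,\dots,y_b$ for the other. Up to automorphisms, a base is given by a shuffle $z_1,\dots,z_N$ of the two sequences. Its roots are the $z_i-z_{i+1}$, together with one of $z_N$, $2z_N$, $z_{N-1}+z_N$ in type $\frosp$. The odd reflection in $z_i-z_{i+1}$ exchanges $z_i$ and $z_{i+1}$.

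Move $x_1$ to the first position, then $x_2$ to the second, and so on. Each step is a reflection in a root $y_j-x_s$. The only resonant root that it can create is $x_{s-1}-x_s$. This root is orthogonal to all roots in which we reflect later, so its condition is never needed. We arrive at the shuffle $x_1,\dots,x_a,y_1,\dots,y_b$, with $v$ killed by the screening operators of all non-resonant simple roots. One of these roots is proportional to $\beta$.

\emph{Type $D(2,1;a)$.} By (G2), a resonant even root is simple. After renumbering, $\Sigma=\{\ve_1-\ve_2-\ve_3,2\ve_2,2\ve_3\}$ and $\beta=2\ve_1$. The reflection in the odd root creates only isotropic roots. The next reflection, in $\ve_1+\ve_2-\ve_3$, turns $\ve_1-\ve_2+\ve_3$ into $\beta$. Corollary~\ref{cor:transport} applies to both steps.

\emph{Types $G(3)$ and $F(4)$.} The bases with a given even part are as follows.
\begin{itemize}
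\item For $G(3)$, start from $\Sigma_1=\{\delta+\ve_3,\ve_1,\ve_2-\ve_1\}$, where $\ve_1+\ve_2+\ve_3=0$. Successive reflections in $\delta+\ve_3$, $\delta-\ve_2$, $\delta-\ve_1$ give $\Sigma_2,\Sigma_3,\Sigma_4$. Only $\Sigma_4$ contains $\delta$.
\item For $F(4)$, start from $\Sigma_1=\{\eta,\ve_3,\ve_2-\ve_3,\ve_1-\ve_2\}$, where $\eta=\frac12(\delta-\ve_1-\ve_2-\ve_3)$. Successive reflections in $\eta$, $\eta+\ve_3$, $\eta+\ve_2$ give $\Sigma_2,\Sigma_3,\Sigma_4$. The base $\Sigma_4$ contains $\eta+\ve_1$ and $\eta+\ve_2+\ve_3$, whose sum is $\delta$. Reflecting in either of them gives the two remaining bases, and only these contain $\delta$.
\end{itemize}
If $\delta$ is resonant, then $\delta\in\Sigma$. The path back to $\Sigma_1$ creates no resonant root, and $\Sigma_1$ contains $\beta$.

If the $\ve_i$ are resonant, then $\Sigma=\Sigma_1$ and $\beta$ is proportional to $\delta$. We follow the path forwards. The second step creates the resonant root $\ve_1$ for $G(3)$, and $\ve_3$ for $F(4)$. Its screening operator kills $v$ by (G1) and Lemma~\ref{lem:sl21}. The resonant roots created at later steps are not used in producing $\delta$. This completes the proof.
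\end{proof}

\section{Multiple screening operators}

We now prepare the construction of vectors in $K\setminus V$. The integrals below and their basic relations are classical in the ordinary setting \cite{TK86,BF90,BMP90}. We include the proofs in the form that we need. The additional ingredient is Lemma~\ref{lem:shift}, which moves a relation to a weight where it can be checked in degree $0$.

\subsection{Definition and relations}
Let $\alpha\in\Sigma$ be even, with $c=c_\alpha$ real and positive. The field $\xi_\alpha$ commutes with itself, because $W_0^\alpha$ has no vector of weight $2\alpha$ and degree at most $1$. So the matrix coefficients of
\[
 \Xi(z_1,\dots,z_r)=\prod_a\xi_\alpha(z_a)\prod_aE^-_\alpha(z_a)\prod_aE^+_\alpha(z_a)
\]
are symmetric Laurent polynomials. For $r\ge1$ and $m\in\bbZ$, define an operator of degree $-rm$ by
\[
 I_\alpha(r,m)=\frac1{C_r}\int_{|z_a|=1}\prod_{a<b}|z_a-z_b|^{2c}\ \Xi(z_1,\dots,z_r)\prod_a\frac{z_a^m\,dz_a}{2\pi i},
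\]
where $C_r>0$ is the mean of $\prod_{a<b}|z_a-z_b|^{2c}$ over the torus. For $r=1$, this definition makes sense for every simple root and every $\kappa$, and $S_\alpha=I_\alpha(1,-(\lambda,\alpha))$ on $W_\lambda$.

\begin{lem}\label{lem:I}
\leavevmode
\begin{enumerate}
\item If $m=rc-(\lambda+\rho,\alpha)\in\bbZ$, then $I_\alpha(r,m)\colon W_\lambda\to W_{\lambda-r\alpha}$ is a homomorphism. If also $c\in\bbZ$, it is a nonzero multiple of $S_\alpha^r$.
\item $I_\alpha(r,0)$ acts in degree $0$ as $(e_\alpha^L)^r$.
\item If $c\notin\bbZ$ and $(r+1)c\in\bbZ$, then $I_\alpha(1,(r+1)c)\,I_\alpha(r,0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On the torus, $(z_a-z_b)^2=-z_az_b|z_a-z_b|^2$. So away from the diagonals, the integrand is locally a constant multiple of the analytic continuation of $S_\alpha(z_1)\cdots S_\alpha(z_r)$. If $c\in\bbZ$, the constant is global, which gives the second claim.

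It suffices to prove the first claim on $W_\lambda^\alpha$, where only $f_{\alpha,n}$ needs attention. By \eqref{eq:fS}, its commutator with the integrand is $\sum_a\partial_{z_a}G_a$, where the matrix coefficients of $G_a$ are Laurent polynomials times $\prod_{b<b'}|z_b-z_{b'}|^{2c}$. These are absolutely continuous in $z_a$, so the integral vanishes.

(2) On a vector of degree $0$, only the zero modes of $\xi_\alpha$ and the constant terms of $E^\pm_\alpha$ contribute.

(3) The composite has one more variable $z_0$, with $|z_0|>1$, and one more factor
\[
 z_0^{(r+1)c}\prod_{a\ge1}(1-z_a/z_0)^{2c}.
\]
Since $c>0$, we may let $|z_0|\to1$. Write $z_a=e^{i\theta_a}$ with $0\le\theta_a<2\pi$, and let $N$ be the number of $a\ge1$ with $\theta_a<\theta_0$. The extra factor becomes
\[
 e^{-\pi irc}\,e^{2\pi icN}\,e^{ic(\theta_0+\dots+\theta_r)}\prod_{a\ge1}|z_0-z_a|^{2c}.
\]
Apart from $e^{2\pi icN}$, the integrand is now symmetric in $z_0,\dots,z_r$. Symmetrizing produces the factor $\sum_{N=0}^re^{2\pi icN}=0$.
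\end{proof}

Let $X$ be a word in the operators $I_\alpha(r,m)$. For $\nu\in\Lambda$, let $X^\nu$ be the word obtained by replacing each $I_\alpha(r,m)$ with $I_\alpha(r,m-(\nu,\alpha))$. If $X$ is a composite $W_\lambda\to W_\mu$ of the homomorphisms above, then $X^\nu$ is such a composite $W_{\lambda+\nu}\to W_{\mu+\nu}$.

\begin{lem}\label{lem:shift}
\leavevmode
\begin{enumerate}
\item If $X=0$, then $X^\nu=0$.
\item Suppose that $(\nu,\alpha)\ge0$ for all $\alpha\in\Sigma$. If $u$ has degree $0$ and $X^\nu u=0$, then $Xu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $d_\alpha\in\frh$ with $\beta(d_\alpha)=-\delta_{\alpha\beta}$ for $\beta\in\Sigma$. Let $d_{\alpha,n}$, $n\ne0$, be the modes of the corresponding free boson in $\Pi^\kappa$. Then $\ad d_{\alpha,n}$ multiplies the integrand of $X$ by the power sum $\sum z_a^n$, taken over all variables attached to $\alpha$.

By Newton's identities, the product of these variables is a polynomial in the power sums with $n>0$, and its inverse is a polynomial in those with $n<0$. So $X^\nu$ is obtained from $X$ by applying a polynomial in the $\ad d_{\alpha,n}$, which proves (1). In the situation of (2), $X$ is obtained from $X^\nu$ using only modes with $n>0$, and these kill $u$.
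\end{proof}

Now let $\frg$ be a simple Lie algebra with all $c_\alpha>0$, and let $\lambda$ be dominant integral. A reduced expression of $w\in\mathcal W$ gives a composite
\[
 X_w\colon W_\lambda\longrightarrow W_{w\cdot\lambda}
\]
of the homomorphisms $I_\alpha(\pair{\mu+\rho}\alpha,0)\colon W_\mu\to W_{s_\alpha\cdot\mu}$.

\begin{lem}\label{lem:Verma}
The operator $X_w$ is independent of the reduced expression. Its restriction to degree $0$ has infinite rank.
\end{lem}

\begin{proof}
In degree $0$, the operator $X_w$ is the action of a monomial in the $e^L_\alpha$. This element of $U(\frn_+)$ is independent of the reduced expression by Verma's identities \cite[\S39.3]{Lus93}. It acts surjectively on $\Fun(N_+)$, since this space is the graded dual of the domain $U(\frn_+)$.

By Lemma~\ref{lem:L0}(3), two reduced expressions give the same operator at level $t\kappa$ for generic $t>0$. The integrals are continuous in $t>0$, so they agree at $t=1$.
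\end{proof}

\subsection{The case of integral $c_\alpha$}
The next lemma underlies the $\frsl_2$-symmetry studied in \cite{ACGY21,CNS23}. We use the fact that Verma modules over $\widehat\frsl_2$ at a noncritical level are multiplicity free \cite{KT00}, with composition factors given by the Kac--Kazhdan criterion \cite{KK79}.

\begin{lem}\label{lem:Lefschetz}
Let $\alpha\in\Sigma$ be even with $c=c_\alpha\in\bbZ_{>0}$, and let $n=\pair\lambda\alpha\in\bbZ_{>0}$. Then $S_\alpha^n\colon W_\lambda\to W_{s_\alpha\lambda}$ is injective of degree $nc$. Its image contains every $\frl_\alpha$-finite vector.
\end{lem}

\begin{proof}
For $\mu\in\lambda+\bbZ\alpha$ with $\pair\mu\alpha=m$, write $W(m)=W^\alpha_\mu$, and let $L(m)$ be the simple module with the same highest weight. By the result just quoted, the composition factors of $W(n)$ are $L(m)$ and $L(-m-2)$ for $m\in n+2\bbZ_{\ge0}$, each occurring once. The module $W(-n)$ has the same factors and, in addition, $L(-n)$.

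For such $m$, the map $S_\alpha^{m+1}\colon W(m)\to W(-m-2)$ is a multiple of $I_\alpha(m+1,0)$. It is surjective in degree $0$, so its image has the factor $L(-m-2)$.

The map $S_\alpha^m\colon W(m)\to W(-m)$ is a multiple of $I_\alpha(m,-c)$. By Lemmas~\ref{lem:I}(2) and \ref{lem:shift}(2), it does not kill $(a^*_0)^m\ket\mu$. This vector is a multiple of $f_{\alpha,0}^m\ket\mu$. So $S_\alpha^m\ket\mu\ne0$, and the image has the factor $L(m)$.

Both maps factor through $S_\alpha^n\colon W(n)\to W(-n)$. This map is therefore injective, with cokernel $L(-n)$. The $\frl_\alpha$-finite vectors of $L(-n)$ form a submodule which misses the highest weight vector, so there are none other than $0$. Finally, $\frl_\alpha$ acts diagonally on $M_\fru\otimes L(-n)$ and locally finitely on $M_\fru$. So this product has no nonzero $\frl_\alpha$-finite vector either.
\end{proof}

\section{Failure of the reverse inclusion}\label{s:failure}

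This section proves Theorem~\ref{thmC}. Assume that $\kappa$ is not good. The case of $\frosp_{1|2}$ is Proposition~\ref{prp:rank one}. In all other cases we show that
\begin{equation}\label{eq:infinite}
 \dim K[n]=\infty\quad\text{for some }n.
\end{equation}
This gives $K\ne V$, since every $V[n]$ is finite-dimensional.

\subsection{Simple Lie algebras}
Here all $c_\alpha$ are positive rational numbers. Let $p\ge2$ be their least common denominator, and put $J=\{\alpha\in\Sigma\mid c_\alpha\in\bbZ\}$. Then $J$ is either empty or the set of long simple roots of a non-simply-laced $\frg$. Let $Q_J=\bbZ J\subset\Lambda$, let $\mathcal W_J$ be the corresponding Weyl group, and let $w_0$ be the longest element of $\mathcal W$.

Take $\lambda=2(p-1)\rho$, so that $w_0\cdot\lambda=-2p\rho\in\Lambda$. We claim that
\begin{equation}\label{eq:killed}
 S_\beta X_w^\nu=0\qquad(w\in\mathcal W_Jw_0,\quad\beta\in\Sigma\setminus J,\quad\nu\in\Lambda).
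\end{equation}
Indeed, $w^{-1}\beta<0$, so by Lemma~\ref{lem:Verma} we may take the leftmost factor of $X_w$ to be some $I_\beta(r,0)$. Since $w\cdot\lambda\in-2p\rho+Q_J\subset\Lambda$, the number $(r+1)c_\beta=-(w\cdot\lambda,\beta)$ is an integer. So $S_\beta X_w=0$ by Lemma~\ref{lem:I}(3), and Lemma~\ref{lem:shift}(1) gives the claim.

Suppose that $J$ is empty, and take $\nu=2p\rho$. By \eqref{eq:killed}, the homogeneous operator $X_{w_0}^\nu$ maps $W_{\lambda+\nu}$ into $K$. By Lemmas~\ref{lem:Verma} and \ref{lem:shift}(2), it has infinite rank on $W_{\lambda+\nu}[0]$. This proves \eqref{eq:infinite}.

Now let $J=\{\alpha_1,\dots,\alpha_\ell\}$ be nonempty. It is a chain of type $A_\ell$, which we number so that $\alpha_\ell$ is joined to a short simple root $\alpha_{\ell+1}$. Write $S_j=S_{\alpha_j}$.

The intertwining operators of Fock modules give maps $Y(u,z)\colon W_{\mu'}\to z^{(\mu,\mu')}W_{\mu+\mu'}(\!(z)\!)$ for $u\in W_\mu$ and $\mu,\mu'\in Q$ \cite{DL93}. Multiply them by a bimultiplicative sign $\ve(\mu,\mu')$ satisfying $\ve(\mu,\mu')\ve(\mu',\mu)=(-1)^{(\mu,\mu')}$ for $\mu\in Q_J$. Such a sign exists because $Q_J$ is even and pairs integrally with $Q$. This changes each screening operator on each $W_\mu$ by at most a sign. The commutator formula now gives two properties:
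\begin{itemize}
\item $S_1,\dots,S_\ell$ are derivations of $Y$;
\item if $\mu,\mu'\in Q\cap\Lambda$ and $u\in W_\mu$ is killed by $S_\beta$, then $S_\beta Y(u,z)=\pm Y(u,z)S_\beta$ on $W_{\mu'}$.
\end{itemize}

\emph{Step 1: an action of $\frsl_{\ell+1}$.} Actions generated by long screening operators are familiar from Feigin--Tipunin algebras \cite{FT10,Sug21}. Let $\mathbf W$ be the space of $\frg$-finite vectors in $\bigoplus_{\mu\in Q}W_\mu$. Extend each $S_\beta$ by zero on the summands where it is undefined. Since $h_\mu\to\infty$, the joint eigenspaces of $L_0$ and $\frh$ in $\mathbf W$ are finite-dimensional. They are preserved by all $S_\beta$.

For $j\le\ell$, let $H_j$ act on $W_\mu$ by $\langle\mu,\alpha_j^\vee\rangle$. By Lemma~\ref{lem:Lefschetz}, $S_j^n$ is a bijection between the eigenspaces of $H_j$ in $\mathbf W$ with eigenvalues $n$ and $-n$. So there is an $\frsl_2$-triple $(E_j,H_j,S_j)$ on $\mathbf W$, in which $E_j$ shifts $\mu$ by $\alpha_j$.

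Let $\beta\ne\alpha_j$ be simple, and put $d=1-\langle\beta,\alpha_j^\vee\rangle$. Let $\psi\in W_{-\beta}[1]$ be the state of the field $S_\beta(z)$. For weight reasons, $w^{\frp_\beta}(e_{\alpha_j})$ and $w^{\frp_\beta}(f_{\alpha_j})$ do not involve $f_\beta$. So they commute with $S_\beta(z)$, and $\psi$ is $\frl_{\alpha_j}$-finite.

The vector $S_j^d\psi$ is then $\frl_{\alpha_j}$-finite. It has degree $1$ and $H_j$-eigenvalue $-d-1$. By Lemma~\ref{lem:Lefschetz}, a nonzero $\frl_{\alpha_j}$-finite vector with this eigenvalue has degree at least $(d+1)c_{\alpha_j}\ge2$. Hence $S_j^d\psi=0$, and so $(\ad S_j)^dS_\beta=0$. Since $S_\beta$ has weight $d-1$ for $\ad H_j$, it is a highest weight vector for this triple, that is, $[E_j,S_\beta]=0$.

For $i\ne j$, the operator $E_i$ is then a lowest weight vector for the $j$-th triple, which gives the remaining Serre relations. So $\frsl_{\ell+1}$ acts on $\mathbf W$. It commutes with $S_\beta$ for short $\beta\ne\alpha_{\ell+1}$, while $S_{\ell+1}$ is a highest weight vector for the last fundamental weight. Put $T_{\ell+1}=S_{\ell+1}$ and $T_j=[S_j,T_{j+1}]$. The $T_j$ span an $\frsl_{\ell+1}$-module, and
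\begin{equation}\label{eq:T}
 [S_j,T_m]=\delta_{j+1,m}T_j\qquad(j\le\ell).
\end{equation}

\emph{Step 2: a submodule killed by the short screening operators.} Let $w$ be the shortest element of $\mathcal W_Jw_0$. Choose a weight vector $u$ of degree $0$ with $X_wu\ne0$. Let $\nu=2p(n+1)\rho$ with $n$ large. Then $u$ lies in the finite-dimensional submodule of the dual Verma module $W_{\lambda+\nu}[0]$. By Lemma~\ref{lem:shift}(2), $v=X_w^\nu u$ is a nonzero vector of $\mathbf W$. It lies in $W_\mu$ for some $\mu\in2pn\rho+Q_J$, and all short screening operators kill it by \eqref{eq:killed}.

We show that $T_jv=0$ by descending induction on $j$. Apply \eqref{eq:killed} to $s_{\alpha_\ell}\cdots s_{\alpha_j}w$. This gives
\[
 T_{\ell+1}S_\ell^{r_\ell}\cdots S_j^{r_j}v=0,
\]
with exponents $r_m\ge1$ independent of $n$. Move $T_{\ell+1}$ to the right using \eqref{eq:T} and the induction hypothesis. The only surviving term is a nonzero multiple of $S_\ell^{r_\ell-1}\cdots S_j^{r_j-1}T_jv$. For large $n$, each $S_m$ in this expression acts on a space where $H_m$ is positive, and is injective there by Lemma~\ref{lem:Lefschetz}. So $T_jv=0$.

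The span of the $T_j$ and the short screening operators is stable under $\frsl_{\ell+1}$. Hence the short screening operators kill the finite-dimensional module $E=U(\frsl_{\ell+1})v$.

\emph{Step 3: an invariant.} The lattice $L=2p\bbZ\rho+Q_J$ is even and lies in $Q\cap\Lambda$. The sum $W_L=\bigoplus_{\mu\in L}W_\mu$ is a product of a lattice vertex algebra and simple free field algebras, so it is simple. The module $E$ lies in its even part.

The map $u\otimes u'\mapsto Y(u,z)u'$ is injective on $E\otimes W_L$, by the argument of \cite{DM97}. Indeed, by locality, a relation $\sum Y(u_a,z)u_a'=0$ persists when one element of the mode algebra is applied to all $u'_a$. If the $u'_a$ are linearly independent, the density theorem then gives $u_a=0$ for all $a$.

Let $v_1,\dots,v_D$ be a basis of $E$ with $v_a\in W_{\mu_a}$. By the injectivity just proved,
\[
 \sum_{\tau\in\mathfrak S_D}\operatorname{sgn}(\tau)\,Y(v_{\tau(1)},z_1)\cdots Y(v_{\tau(D)},z_D)\ket0\ne0 .
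\]
Let $\Omega\in W_\omega$ be a nonzero coefficient of this series, where $\omega=\sum\mu_a$. The short screening operators kill $\Omega$, because they kill each $v_a$. The long ones kill $\Omega$, because they are derivations with trace zero on $E$.

Since $H_j$ also has trace zero on $E$, we have $(\omega,J)=0$. Hence $\omega=2pnD(\rho-\rho_J)$, where $\rho_J$ is the Weyl vector of $J$. In particular, $(\omega,\beta)>0$ for every short simple root $\beta$.

\emph{Step 4: return to $W_0$.} Fix a short simple root $\beta$, and put $u_N=(a_0^{*,\beta})^N\ket{-\omega}$. The short screening operators lower the degree on $W_{-\omega}$, so they kill $u_N$. The long ones kill it for weight reasons. Therefore all coefficients of
\[
 Y(u_N,z)\Omega=\pm a^{*,\beta}(z)^N\,\Gamma_{-\omega}(z)\Omega
\]
lie in $K$.

Let $\Omega'$ be the part of $\Omega$ of highest polynomial degree in the creation modes of $M_{\Delta^+}$. Let $z^m\Omega''$ be the lowest term of the nonzero series $\Gamma_{-\omega}(z)\Omega'$. In the coefficient of $z^m$ in $Y(u_N,z)\Omega$, the part of highest polynomial degree is $\pm(a^{*,\beta}_0)^N\Omega''\ne0$. As $N$ varies, these coefficients have the same conformal degree and distinct weights. This proves \eqref{eq:infinite}, and with it case (1) of Theorem~\ref{thmC}. \qed

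\subsection{Distinguished bases of $\frsl_{m|n}$ and $\frosp_{2|2n}$}
Here $\Sigma$ consists of the simple roots of $\frg_{\bar0}$ and one odd root $\alpha$. Call the coefficient of $\alpha$ in a weight its \emph{charge}. The even roots have charge $0$, and the positive odd roots have charge $1$. Let $d$ be the number of the latter.

Let $N\subset W_0$ be the joint kernel of the even screening operators. It is a $V$-submodule. Write $N_+$ as the product of its even part and its odd abelian normal subgroup. This gives $N=M_{\frn_{+,\bar1}}\otimes K_{\bar0}$, where $K_{\bar0}$ is the joint kernel for $\frg_{\bar0}$.

Condition (G1) fails for some simple ideal of $\frg_{\bar0}$. By the previous subsection, $\ol{K_{\bar0}}[n]$ is infinite-dimensional for some $n$, in the notation of Fact~\ref{fct:KT}. Dividing characters by $\ch F(\frg)$ gives
\[
 \ch\ol N=\ch\ol{K_{\bar0}}\prod_{\beta\in\Delta^+_{\bar1}}\prod_{j\ge1}(1+e^\beta q^j)(1+e^{-\beta}q^{j-1}).
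\]
So the subspace of $\ol N$ of charge $md$ and degree $n+dm(m+1)/2$ is infinite-dimensional for every $m\ge0$.

The map $S_\alpha\colon\ol N\to\ol{W_{-\alpha}}$ preserves charge and degree. The character of $\ol{W_{-\alpha}}$ is given by the same product, multiplied by a series of charge $-1$ and nonnegative degrees. A term of charge $md$ in it uses at least $md+1$ distinct factors $e^\beta q^j$, and so has degree at least $m+1+dm(m+1)/2$. Hence $S_\alpha$ kills the above subspace when $m\ge n$. This proves \eqref{eq:infinite}, and with it case (2). \qed

\subsection{The odd base of $\frsl_{2|1}$}
It remains to treat $\Sigma=\{\alpha,\beta\}$ with both roots isotropic. The hidden root $\theta=\alpha+\beta$ is resonant, so $c=(\alpha,\beta)=c_\theta$ is a positive rational number.

Suppose that $c\notin\bbZ$. Then \eqref{eq:infinite} holds for the distinguished base $\{-\alpha,\theta\}$. By Corollary~\ref{cor:transport}, the joint kernel for that base embeds in $K$.

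Suppose that $c\in\bbZ$. The OPE of $\xi_\alpha$ and $\xi_\beta$ has at most a simple pole, since $W_0[0]$ has no vector of weight $\theta$. The product $\Gamma_{-\alpha}(z)\Gamma_{-\beta}(w)$ vanishes to order $c\ge1$ at $z=w$. So $S_\alpha S_\beta=\pm S_\beta S_\alpha$. By \eqref{eq:current} and isotropy, each of the two odd currents has a regular OPE with itself, so $S_\alpha^2=S_\beta^2=0$.

Thus $S_\alpha S_\beta$ maps $W_\theta$ into $K$. This operator is $X^\nu$ for $\nu=\alpha$ and $X=I_\alpha(1,0)I_\beta(1,0)$. In degree $0$, the operator $X$ acts as $e_\alpha^Le_\beta^L$. This has infinite rank, because $e_\alpha e_\beta e_\theta^N\ne0$ in $U(\frn_+)$ for all $N$. Lemma~\ref{lem:shift}(2) now gives \eqref{eq:infinite}. This completes the proof of Theorem~\ref{thmC}. \qed

\end{document}
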